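\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem*{rk}{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\A{{\mathcal A}}
\newcommand\D{{\mathcal D}}
\newcommand\E{{\mathcal E}}
\newcommand\G{{\mathcal G}}
\newcommand\T{{\mathcal T}}
\newcommand\op[1]{\operatorname{#1}}
\newcommand\oo{\omega}
\newcommand\ot{\otimes}
\newcommand\p{\partial}

\begin{document}

\title[Exact wave equations for sound]{Exact wave equations\\ for sound in a moving gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all three-dimensional flows of a polytropic gas on which sound obeys
a closed wave equation, allowing differential substitutions of any order.
Apart from the homentropic irrotational flows, these are the shear-free flows
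whose buoyancy tensor is the square of the vorticity. For a barotropic fluid
we obtain the converse of the Blokhintsev--Unruh theorem.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(u,p,s)$ be a smooth solution, steady or not, of the Euler equations
\begin{equation}\label{Euler}
Du+V\nabla p+\nabla\Phi=0,\qquad DV=V\op{div}u,\qquad Ds=0
\end{equation}
on an open set $O\subset\R^{1+3}$. Here $D=\p_t+u\cdot\nabla$, the function
$\Phi(t,x)$ is a given force potential, and $V=V(p,s)>0$ is the specific
volume, with $V_p=-V^2/c^2<0$. The gas is \emph{polytropic} if
$V=p^{-1/\gamma}\exp s$ with $\gamma>1$.

Small perturbations $U=(\delta u,\delta p,\delta s)$ satisfy a linear system
$\E U=0$ of five equations. Its characteristic variety consists of the acoustic
cone $(\tau+u\cdot\xi)^2=c^2|\xi|^2$ and the convective hyperplane
$\tau+u\cdot\xi=0$. The hyperplane has multiplicity 3 and carries the
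perturbations of vorticity and entropy.

On a uniform flow sound separates from the convected modes \cite{Ko}. It also
has an exact wave equation in a medium at rest under uniform pressure
\cite{Be}, and on homentropic irrotational flows \cite{Bl,G2,U}. Whether sound
has a closed equation on other flows is an old question of aeroacoustics, see
the introduction of \cite{H}. Visser raised it for flows with vorticity in the
language of acoustic metrics \cite{V1,V2}, see also \cite{PHSV}.

The classical derivations break down on such flows, but this rules out only
particular unknowns, such as the pressure or the velocity potential. In this
paper we answer the question for all unknowns that are related to $U$ by a
differential operator.

\subsection{Main results}

All operators below are linear differential operators with smooth, possibly
complex, coefficients. Call a square matrix operator $L$ \emph{sonic} if at no
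point does the determinant of its principal symbol vanish identically on the
convective hyperplane. The wave operator of any Lorentzian metric is sonic,
with any number of components and any lower order terms.

\begin{dfn}
An \emph{acoustic variable} is an operator $T$ such that $LT=R\,\E$ for a sonic
$L$ and some $R$, while on no open set $T$ has the form $Z\E$.
An \emph{acoustic potential} is an operator $W$ such that $\E W=RL$ for a sonic
$L$ and some $R$, while on no open set $W$ has the form $ZL$.
\end{dfn}

Thus a variable sends perturbations to solutions $\phi=TU$ of $L\phi=0$, and a
potential sends solutions of $L\psi=0$ to perturbations $U=W\psi$. The last
clauses exclude the zero map. No bound is imposed on the orders.

Let $\oo=\op{curl}u$ be the vorticity and let $S$ be the shear, i.e.\ the
trace-free symmetric part of $\nabla u$. Define the \emph{buoyancy tensor}
$$
N=-\tfrac12V_s\,(\nabla p\ot\nabla s+\nabla s\ot\nabla p).
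$$
Its trace is the square of the Brunt--V\"ais\"al\"a frequency. The answer is
expressed through the conditions
\begin{equation}\label{star}
S=0,\qquad N=\oo\ot\oo .
\end{equation}

\begin{theorem}\label{Thm1}
Let the gas be polytropic and $\Phi$ arbitrary.

{\rm(a)} If there is an acoustic variable on $O$, then \eqref{star} holds on $O$.

{\rm(b)} If there is an acoustic potential on $O$, then at every point of $O$
either \eqref{star} holds or $\oo=\nabla s=0$.

Conversely, under these conditions a variable, respectively a potential, exists
near every point of a dense open subset of $O$. It can be taken of order at
most $2$, with $L$ a scalar second order operator whose characteristic variety
is the acoustic cone.
\end{theorem}

The flows \eqref{star} are described in \S\ref{S13}. In the usual setting of
aeroacoustics the classical cases turn out to be the only ones.

\begin{cor}\label{Cor}
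A steady flow of a polytropic gas with $\Phi=0$ satisfies \eqref{star} on an
open set if and only if $u$ and $p$ are locally constant there.
\end{cor}

\begin{rk}
In general vorticity does not prevent an exact wave equation, even without
external forces. For $\gamma=5/3$, $\Phi=0$ and $x_3>0$ the flow
\begin{equation}\label{example}
u=\frac{(tx_1-x_2,\ x_1+tx_2,\ tx_3)}{1+t^2},\qquad p=\frac1{x_3^{5}},\qquad
V=\frac{x_3^7}{5(1+t^2)^2}
\end{equation}
has $\oo\ne0$ and $\nabla s\ne0$. It has an acoustic potential governed by a
Klein--Gordon equation on hyperbolic space, see \S\ref{S15}.
\end{rk}

The negative part of Theorem \ref{Thm1} does not depend on the gas.

\begin{theorem}\label{Thm2}
Statements {\rm(a)} and {\rm(b)} hold for every equation of state. If $V_s$
does not vanish, the converse of {\rm(b)} holds for steady flows, and also for
all flows with $\Phi=0$. A flow of a barotropic fluid has local acoustic
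potentials if and only if it is irrotational.
\end{theorem}

\subsection{Background and outline}

We use elementary facts on filtered modules over rings of differential
operators; they are collected in Appendix \ref{SA}. We pass between variables
and potentials by Wald's method of adjoint operators \cite{W}. The transport
system of Section \ref{S2} is that of the short-wave stability theory of
Eckhoff \cite{Eh} and Lifschitz--Hameiri \cite{LH}. We study it for complex
wave vectors, where it has singularities.

Kruglikov \cite{Kr} solved generic scalar linear systems on the plane with one
simple characteristic by a differential operator applied to an arbitrary
function, using a descent on an integer complexity. Proposition \ref{P3}
yields solutions of this form along the convective characteristic, and
Proposition \ref{P5} is also proved by a descent. Both proofs are given in full.

In Section \ref{S1} we construct the wave equations. In Section \ref{S2} we
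show that a wave equation, whatever the order of the substitution, forces a
transport system to have a basis of polynomial solutions. From this we derive
\eqref{star} in Section \ref{S3}. Section \ref{S4} treats other equations of
state, and Section \ref{S5} compares the result with earlier approaches.

\section{Flows with a closed wave equation}\label{S1}

\subsection{The linearized system}\label{S11}

We work in local Lagrangian coordinates $(t,a)$. Then $D$ becomes $\p_t$,
denoted by a dot, and the convective hyperplane becomes $\tau=0$. The Euclidean
metric becomes a metric $g$ depending on $t$, with
$\dot g=2\op{sym}\nabla u$. So $S=0$ means that $\dot g$ is proportional to $g$.
The operations $\langle\,,\rangle$, $\times$, $\op{div}$ refer to $g$ and are
extended complex-linearly; $d$ is the spatial differential.

Take as unknowns the 1-form $v$ dual to $\delta u$, and $\sigma=\delta s$,
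$P=V\delta p$. Put $\alpha=V_s/V$, so that $\delta V/V=\alpha\sigma-P/c^2$.
The 1-form dual to $D\delta u+(\delta u\cdot\nabla)u$ is $\dot v+\oo\times v$, and
$\delta(V dp)=dP-\alpha P\,ds+V_s\sigma\,dp$. Hence $\E U=0$ reads
\begin{equation}\label{LEE}
\left\{\begin{array}{l}
\dot v+\oo\times v+dP-\alpha P\,ds+V_s\sigma\,dp=0,\\[2pt]
\dot\sigma+\langle ds,v\rangle=0,\\[2pt]
\p_t(P/c^2-\alpha\sigma)+V\op{div}(v/V)=0.
\end{array}\right.
\end{equation}
Changes of coordinates, and multiplication of the unknowns or the equations by
invertible matrices, do not affect the existence of variables and potentials.

\subsection{Homentropic irrotational flows}\label{S12}

If $\oo=ds=0$, the substitution $v=d\psi$, $\sigma=0$, $P=-\dot\psi$ satisfies
the first two equations of \eqref{LEE}. The third becomes the
Blokhintsev--Unruh equation
$$
\p_t(\dot\psi/c^2)=V\op{div}(d\psi/V).
$$
So these flows have an acoustic potential, for any equation of state.

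\subsection{Shear-free flows}\label{S13}

From now on in this section $\nabla$, $\op{div}$ and the dot product refer to
the flat metric $da^2$. Write $z=a_3$, let $\nu$ be the unit vector of the
$z$-axis, and put $E=\nu\ot\nu$, $Jv=\nu\times v$. Then $J^2=E-1$.

\begin{prop}\label{P1}
Assume \eqref{star} and $V_s\neq0$. Near every point of a dense open set there
are Lagrangian coordinates in which $g=\lambda(t)^2da^2$, $V=\lambda^3V_0(a)$,
the vorticity $2$-form is $f\,da_1\wedge da_2$ with constant $f$, and
\begin{equation}\label{ns}
n\ot\nabla s=-f^2E,\qquad\text{where } n=\lambda^2V_s\nabla p .
\end{equation}
If $f\ne0$, then $p$, $s$, $V_0$ do not depend on $a_1,a_2$.
\end{prop}

\begin{proof}
For each $t$ the field $u$ is conformal Killing, so
$$
u=u_0+Hx+\Omega\times x+2(l\cdot x)x-|x|^2l,\qquad \oo=2\Omega+4\,l\times x,
$$
with coefficients depending on $t$. In particular $\op{curl}\oo=8l$.

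We may assume that $\oo$ vanishes identically or nowhere. In the first case
$N=0$ gives $dp\ot ds=0$. In the second case the quadratic form $N$ is a
nonzero square, so $dp$ and $ds$ are nonzero and proportional to $\oo$. Then
locally $p=p(t,s)$, and $\oo$ is dual to $\varphi\,ds$, where
$\varphi^2=-V_s\,\p p/\p s$ is a function of $(t,s)$. Hence $\op{curl}\oo=0$.

In both cases $l=0$. The motion is therefore by similarities,
$x=\lambda(t)\mathcal R(t)a+x_0(t)$ with $\mathcal R\in SO(3)$, which gives $g$ and $V$.
The vorticity 2-form has coefficients independent of $a$. By \eqref{Euler} its
time derivative is $-dV\wedge dp=0$. A constant rotation of the labels brings
it to $f\,da_1\wedge da_2$. Then $\oo$ is dual to $f\lambda^{-1}dz$, and the
remaining claims follow from $N=\oo\ot\oo$.
\end{proof}

If $f\ne0$, then $\oo=f\lambda^{-2}\mathcal R\nu$, and so
$\dot{\mathcal R}\nu=\frac12\oo\times\mathcal R\nu=0$. Thus the gas rotates
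about a fixed direction with angular velocity $f/(2\lambda^2)$. If in addition
$\Phi=0$, the acceleration is parallel to this direction, and the momentum
equation gives, for some function $m(t)$,
\begin{equation}\label{free}
\ddot\lambda=\frac{f^2}{4\lambda^3},\qquad
-\lambda^2Vp_z=\frac{f^2}4\,\bigl(z+m(t)\bigr).
\end{equation}

For a polytropic gas $p=\lambda^{-3\gamma}p_0(a)$, so
$n=\lambda^{5-3\gamma}n_0(a)$. By \eqref{ns} the flows \eqref{star} are then of
two types.

\smallskip

{\bf Type 1:} $f=0$. The gas moves by homotheties and translations, and at each
point $\nabla p=0$ or $\nabla s=0$.

\smallskip

{\bf Type 2:} $f\ne0$. The gas rotates uniformly and is stratified along the
axis, with Brunt--V\"ais\"al\"a frequency $|\oo|$. Either $\lambda$ is constant
or $\gamma=5/3$.

\subsection{Construction of potentials and variables}\label{S14}

In the coordinates of Proposition \ref{P1} introduce a new time by
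$d\theta=\lambda^{-2}dt$, and denote $\p_\theta$ by a prime. Put $q=P/c^2$,
$C=\lambda c$, $\beta=\alpha\nabla s$, and
$$
X\psi=\nabla\psi-\beta\psi,\qquad Yv=V_0\op{div}(v/V_0)+\beta\cdot v.
$$
System \eqref{LEE} takes the form
\begin{equation}\label{LEE2}
\left\{\begin{array}{l}
v'+fJv+X(C^2q)+\sigma n=0,\\
\sigma'+\nabla s\cdot v=0,\\
q'-\alpha'\sigma+Yv=0.
\end{array}\right.
\end{equation}
If $f\ne0$, the field $JX\psi=\nu\times\nabla\psi$ is horizontal and
divergence-free. So for every $f$ we have
\begin{equation}\label{JX}
f\,YJX=0,\qquad f\,\nabla s\cdot JX=0,\qquad fJn=0 .
\end{equation}

\begin{prop}\label{P2}
If $\beta'=0$, then
\begin{equation}\label{pot}
v=(\p_\theta-fJ)X\psi,\qquad \sigma=-\nabla s\cdot X\psi,\qquad q=-YX\psi
\end{equation}
is an acoustic potential, with the equation $\psi''+f^2\psi=C^2\,YX\psi$.
For a polytropic gas $\beta'=0$, and there is also an acoustic variable, with
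the equation $\phi''+f^2\phi=YX(C^2\phi)$.
\end{prop}

\begin{proof}
Both equations have the principal symbol of $\p_t^2-c^2\Delta_g$, up to a factor.

Let $\beta'=0$. Then $X$ and $Y$ commute with $\p_\theta$, and \eqref{pot} gives
$\alpha'\sigma=-\beta'\cdot X\psi=0$. By \eqref{JX} the last two equations of
\eqref{LEE2} hold identically. Further,
$$
v'+fJv=X\psi''+f^2(1-E)X\psi,\qquad \sigma n=f^2EX\psi .
$$
So the left side of the first equation is $X(\psi''+f^2\psi-C^2YX\psi)$.

For a polytropic gas $\alpha=1$, whence $\beta'=0$ and $q'=-Yv$. Also
$n=\mu n_0(a)$ and $C^2=\mu C_0^2(a)$ with $\mu=\lambda^{5-3\gamma}$.

If $f=0$, put $\phi=Y\bigl(X(C_0^2q)+\sigma n_0\bigr)$. Then $q''=\mu\phi$,
and $(\sigma n_0)'=0$ by \eqref{ns}. Hence $\phi''=YX(C^2\phi)$.

If $f\ne0$, then $\mu$ is constant, and we put $\phi=Yv$. Apply $\p_\theta-fJ$
to the first equation of \eqref{LEE2}. Since $\sigma'n=f^2Ev$, we get
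$$
v''+f^2v+(\p_\theta-fJ)X(C^2q)=0 .
$$
Applying $Y$, and using \eqref{JX} and $q'=-\phi$, gives the required equation.

The expressions for $\phi$, and for $q$ in \eqref{pot}, are nonzero operators
free of $\p_\theta$. So they are not of the form $Z\E$, respectively $ZL$.
\end{proof}

\subsection{Examples}\label{S15}\quad

\underline{Example 1.} Take any profiles $p(z)$, $s(z)$ with
$-V_sp_zs_z=f^2$, and
$$
u=\tfrac12f\,(-x_2,x_1,0),\qquad
\Phi=\tfrac18f^2(x_1^2+x_2^2)-\int Vp_z\,dz,\qquad z=x_3 .
$$
This steady flow satisfies \eqref{star}. For an isothermal atmosphere the
decoupling can be seen in the classical dispersion relation of rotating
acoustic-gravity waves \cite{Ec}, which factorizes when the Coriolis and
buoyancy frequencies coincide.

\medskip

\underline{Example 2.} The flow \eqref{example} has trajectories
$$
x_1+ix_2=(1+it)(a_1+ia_2),\qquad x_3=\lambda z,\qquad \lambda=\sqrt{1+t^2}.
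$$
Here $f=2$, $\theta=\arctan t$, $V_0=z^7/5$, $C^2=z^2/3$ and $\beta=4\nu/z$.
So $YX=\Delta-7z^{-1}\p_z+16z^{-2}$, and for $\psi=z^3\Psi$ the equation of the
potential is
$$
3\Psi''=(z^2\Delta-z\p_z)\Psi-11\Psi .
$$
The operator in brackets is the Laplacian of hyperbolic 3-space. The special
role of $\gamma=5/3$ reflects the projective symmetry of a monatomic gas, see
\cite{Se}.

\section{Integration along the convective characteristic}\label{S2}

In this section and in \S\S\ref{S31}--\ref{S32} the equation of state is arbitrary.

\subsection{The transport system and its adjoint}\label{S21}

Solve \eqref{LEE} for the time derivatives and group the unknowns as
$((v,\sigma),P)\in\C^4\oplus\C$. Then
\begin{equation}\label{block}
\E=\p_t-\A,\qquad
\A=\begin{pmatrix}B&\mathbf b\\ \mathbf e&h\end{pmatrix}.
\end{equation}
Here $B$ is a $4\times4$ matrix function, $h$ is a function, and $\mathbf b$,
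$\mathbf e$ are a column and a row of first order operators in $a$. Denote
their symbols, under $\p/\p a_j\mapsto k_j$, by $b$ and $e$. Explicitly,
\begin{gather*}
B(v,\sigma)=\bigl(-\oo\times v-V_s\sigma\,dp,\ -\langle ds,v\rangle\bigr),\\
b=-(k,0),\qquad e(v,\sigma)=-c^2\langle k,v\rangle .
\end{gather*}
The quadratic form $Q=eb=c^2\langle k,k\rangle$ is positive definite, and so it is
irreducible in $\C[k]$. We have $Bb=(\oo\times k,\langle ds,k\rangle)$, whence
\begin{equation}\label{moments}
\begin{gathered}
\op{tr}B=0,\qquad eBb=0,\\
eB^2b=c^2\bigl(\langle\oo,k\rangle^2-N(k,k)\bigr)-|\oo|^2Q .
\end{gathered}
\end{equation}

Take formal adjoints with respect to $dt\,da$, without complex conjugation.
Then $-\E^*=\p_t+\A^*$ again has the form \eqref{block}, with $(B,b,e)$
replaced by $(-B^\top,e^\top,b^\top)$. This replacement changes neither $Q$ nor
the three quantities in \eqref{moments}.

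\begin{dfn}
Fix a particle $a$ and a time interval $I$. The \emph{transport system} of an
operator of the form \eqref{block} is
\begin{equation}\label{transport}
\dot y=By+\chi\,b,\qquad ey=0 .
\end{equation}
A \emph{polynomial solution} is a vector $y\in C^\infty(I)[k]^4$ that satisfies
\eqref{transport} for some $\chi\in C^\infty(I)[k]$. The system is
\emph{complete} if it has three polynomial solutions that are linearly
independent over $\C(k)$ at some time.
\end{dfn}

For real $k\ne0$, differentiating $ey=0$ gives $\chi=-(\dot e+eB)y/Q$, so $y$
solves a regular linear ODE. Therefore solutions that are independent at one
time are independent at all times.

\subsection{Solutions with an arbitrary function}\label{S22}

The next statement removes the order of the substitution from the problem.

\begin{prop}\label{P3}
Let $\E$ have an acoustic variable on an open set. Then this set contains an
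open box $I\times\Sigma$ such that the transport system of $\E$ is complete
for every $a\in\Sigma$. If $\E$ has an acoustic potential, the same holds for
the transport system of $-\E^*$.
\end{prop}

\begin{proof}
The identity $\E W=RL$ gives $L^*R^*=W^*\E^*$, and $L^*$ is sonic. Suppose
$R^*=Z\E^*$ on an open set. Then $\E(W-Z^*L)=0$, and the highest power of
$\p_t$ shows that $W=Z^*L$, which is excluded. So $R^*$ is an acoustic variable
for $-\E^*$. It therefore suffices to prove the first claim, using only the
form \eqref{block} and the irreducibility of $Q$.

Let $K$ be the field of germs from Appendix \ref{SA}, and
$\D=K[\p_{a_1},\p_{a_2},\p_{a_3}]$. A dot over an element of $\D$ means
differentiation of its coefficients in $t$. Put
$$
A=\begin{pmatrix}0&b\\ e&0\end{pmatrix},\qquad\text{so that}\quad
A^3=QA,\quad \op{rank}A=2 .
$$

\emph{Step 1: the module generated by the variable.}
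Modulo left multiples of $\E$, every row of operators reduces to a unique row
$M\in\D^{1\times5}$. This makes $\D^{1\times5}$ a left $\D[\p_t]$-module, where
$\p_t$ acts by $M\mapsto\dot M+M\A$. The filtration by order is good. The
graded module is $K[k]^{1\times5}$, on which $\tau$ acts as right
multiplication by $A$.

Let $LT=R\E$, and let $\T$ be the $\D[\p_t]$-submodule generated by the rows of
$T$. By the definition of a variable, $\T\ne0$. For the filtration defined by
these generators, the graded module of $\T$ is annihilated by the determinant
$\ell(\tau,k)$ of the principal symbol of $L$. By (A1) a power of $\ell$
annihilates the module $\op{gr}\T\subset K[k]^{1\times5}$ of symbols of
elements of $\T$.

Let $F$ be the span of $\op{gr}\T$ over $K(k)$. It is a nonzero $A$-invariant
subspace of $K(k)^{1\times5}=\op{Ker}A\oplus\op{Im}A$, so it is preserved by
the projector $A^2/Q$ onto $\op{Im}A$. On $\op{Ker}A$ the polynomial $\ell$
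acts as the scalar $\ell(0,k)$, which is nonzero because $L$ is sonic. Hence
$F\subset\op{Im}A$. On this plane $A^2=Q$, and $Q$ is not a square, so the
plane contains no invariant line. Thus $F=\op{Im}A$ is the row space of $A$.
By (A2), $\T$ has rank 2 over $\D$.

\emph{Step 2: its annihilator.}
Consider the right $\D$-module of columns
$$
\G=\{G\in\D^{5\times1}:\ MG=0\ \text{ for all }M\in\T\}.
$$
It has rank 3. By (A2) it contains three elements whose symbols are
independent over $K(k)$. Multiplying them on the right by powers of
$\p_{a_1}$, we give them the same order $r$. Let $\G_r\subset\G$ be the right
$K$-space of elements of order at most $r$; it has finite dimension.

Put $\Lambda G=\dot G-\A G$. The identity
$$
\frac{d}{dt}(MG)=(\dot M+M\A)G+M\,\Lambda G
$$
shows that $\Lambda\G\subset\G$. For $G\in\G_r$ let $\bar G$ be its symbol in
degree $r$. It is annihilated by $F$, that is, $A\bar G=0$. So $\A G$ has no
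terms of order $r+1$, and we conclude that $\Lambda\G_r\subset\G_r$.

\emph{Step 3: integration.}
Complete the three elements above to a basis $G_1,\dots,G_j$ of $\G_r$, and
write $\Lambda G_i=\sum_l G_l\Gamma_{li}$ with $\Gamma_{li}\in K$. Only finitely
many germs are involved. So on some box $I\times\Sigma$ these relations and
$A\bar G_i=0$ hold between smooth objects, and $\bar G_1,\bar G_2,\bar G_3$ are
independent over $\C(k)$ at every point.

Solve $\dot Z=-\Gamma Z$ on the box with an invertible matrix $Z$, and replace
$G_i$ by $\sum_lG_lZ_{li}$. The new columns satisfy $\dot G=\A G$. In other
words, $U=G[\varphi]$ solves $\E U=0$ for an arbitrary function $\varphi(a)$.
Their symbols still span a 3-dimensional space over $\C(k)$ at every point.

For each of these columns $A\bar G=0$ means that $\bar G=(y,0)$ with $ey=0$.
So the last component of $G$ has order at most $r-1$; let $\chi$ be its symbol
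in that degree. The terms of order $r$ in the first four rows of $\dot G=\A G$
give $\dot y=By+\chi b$. Hence the transport system is complete.
\end{proof}

\section{Obstructions to completeness}\label{S3}

Fix a particle, and let $y_1,y_2,y_3$ be independent polynomial solutions of the
transport system of $\E$ or of $-\E^*$. They are annihilated by the row $e$,
whose entries have no common factor. So there is a polynomial $w(t,k)$, nonzero
for every $t$, such that
$$
\det(\zeta,y_1,y_2,y_3)=w\cdot e\zeta\qquad\text{for all }\zeta\in\C^4 .
$$
Put $\zeta=b$ and differentiate in $t$. The terms with $\chi$ drop out, and
\eqref{moments} gives
\begin{equation}\label{Wr}
\p_t(wQ)=w\,\bigl(e\dot b+Q\op{tr}B-eBb\bigr)=w\,e\dot b .
\end{equation}

\subsection{The shear}\label{S31}

\begin{prop}\label{P4}
Suppose that the transport system of $\E$ is complete, or that the transport
system of $-\E^*$ is complete and $(\oo,ds)\ne0$ for all $t\in I$. Then $S=0$
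on $I$.
\end{prop}

\begin{proof}
It suffices to show that all the forms $Q(t,\cdot)$ divide one nonzero
polynomial. Indeed, such a polynomial has finitely many irreducible factors up
to scale. By continuity the forms $Q(t,\cdot)$ are then mutually proportional,
which means $S=0$.

For $\E$ we have $\dot b=0$. By \eqref{Wr} the polynomial $wQ$ does not depend
on $t$, and we are done.

For $-\E^*$ the row $e$ is constant, so $e\dot b=\dot Q$, and \eqref{Wr} gives
$\dot w=0$. Differentiating $ey=0$ we get $eBy+\chi Q=0$. Thus on the complex
cone $Q(t,k)=0$ all $y_i$ are annihilated by the two rows
$$
e=-(k,0),\qquad eB=-(\oo\times k,\langle ds,k\rangle).
$$
On this cone $k\times(\oo\times k)=-\langle\oo,k\rangle k$. So the rows are
dependent only where $\langle\oo,k\rangle=\langle ds,k\rangle=0$, which is a
nowhere dense subset of the cone. Off this subset $y_1,y_2,y_3$ lie in a plane,
and so $w=0$. Hence $Q(t,\cdot)$ divides $w$ for every $t$.
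\end{proof}

\subsection{The buoyancy tensor}\label{S32}

\begin{prop}\label{P5}
If $S=0$ on $I$ and one of the two transport systems is complete, then
$N=\oo\ot\oo$ on $I$.
\end{prop}

\begin{proof}
Now $b$ and $e$ depend on $t$ only through nonzero scalar factors, which do not
affect the solutions $y$ of \eqref{transport}. So we take $b$, $e$ and $Q$
independent of $t$. We claim that $eB^2b$ vanishes on the cone $Q=0$.

Suppose that this fails at a time $t_0$. After shrinking $I$ around $t_0$,
there is a nonempty open subset $\mathcal C$ of the cone such that $eB^2b\ne0$
on $I\times\mathcal C$. Put $\eta=e\dot B+eB^2$. Since $eBb=0$ identically, we
have $\eta b=eB^2b$. Let $y$ be a polynomial solution and $k\in\mathcal C$.
Differentiating $ey=0$ three times, and using $eb=eBb=0$, we obtain
$$
eBy=0,\qquad \eta y=0,\qquad (\dot\eta+\eta B)y+\chi\,\eta b=0 .
$$
This has two consequences for $k\in\mathcal C$.
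\begin{enumerate}
\item The vector $y(t_0,k)$ lies in $\op{Ker}e\cap\op{Ker}\eta$. This is a
plane, because $e\neq0$ and $eb=0\ne\eta b$.
\item The multiplier $\chi$ is a linear function of $y$. So $y(\cdot,k)$ solves
a regular linear ODE, and it vanishes on $I$ if it vanishes at $t_0$.
\end{enumerate}

Define the \emph{complexity} of an independent triple $y_1,y_2,y_3$ as the
multiplicity of the factor $Q$ in $w(t_0,\cdot)$. Take a triple of least
complexity. By (1) the vectors $y_i(t_0,\cdot)$ are dependent over the domain
$\C[k]/(Q)$. So there are $\rho_i\in\C[k]$, with say $\rho_1$ not divisible by
$Q$, such that the solution $y=\sum\rho_iy_i$ vanishes on the cone at time
$t_0$. By (2) it vanishes on $I\times\mathcal C$, and so it is divisible by $Q$
for all $t$.

Since $\chi b=\dot y-By$, its multiplier $\chi$ is divisible by $Q$ as well.
Therefore $y/Q$ is a polynomial solution. Replacing $y_1$ by $y/Q$ changes $w$
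to $\rho_1w/Q$ and lowers the complexity by 1. This contradiction proves the claim.

By \eqref{moments} the claim says that $\oo\ot\oo-N$ is a multiple of $g$. This
quadratic form vanishes on a nonzero real vector orthogonal to $\oo$ and $\nabla s$.
So the multiple is zero.
\end{proof}

\subsection{Proof of the main result}\label{S33}

Let there be an acoustic variable on $O$. By Propositions \ref{P3}, \ref{P4}
and \ref{P5}, every nonempty open subset of $O$ contains a box on which
\eqref{star} holds. By continuity \eqref{star} holds on $O$. For an acoustic
potential the same argument applies to the open set
$O_1=\{(\oo,\nabla s)\ne0\}$. This proves (a) and (b), for every equation of state.

The converse of (a) follows from Propositions \ref{P1} and \ref{P2}. For the
converse of (b) use these propositions on $O_1$, and \S\ref{S12} on the interior
of $O\setminus O_1$. Theorem \ref{Thm1} is proved.

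\begin{proof}[Proof of Corollary \ref{Cor}]
Constant $u$ and $p$ clearly give \eqref{star}. Conversely, apply Proposition
\ref{P1}. If $f\ne0$, then $|\oo|=|f|/\lambda^2$ is independent of time, so
$\lambda$ is constant. This contradicts \eqref{free}.

Hence $u=Hx+u_0$ with constant coefficients. If $H\ne0$, move the origin so
that $u_0=0$. The momentum equation becomes
$H^2\lambda^2a=-\lambda^{3-3\gamma}V_0\nabla p_0$ with nonconstant $\lambda$,
which is impossible for $\gamma>1$. So $H=0$ and $\nabla p=0$. Thus
$\nabla u=\nabla p=0$ on a dense set, and by continuity everywhere.
\end{proof}

\section{Other equations of state}\label{S4}

We now prove Theorem \ref{Thm2}. Its first claim was obtained in \S\ref{S33}.

\subsection{Fluids with thermal expansion}

Let $V_s\ne0$. By Proposition \ref{P2} and \S\ref{S33}, the converse of (b)
follows once we know that $\beta'=0$ for the flows of Proposition \ref{P1}.

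If $f=0$, then along each trajectory either $\nabla s=0$ and $\beta=0$, or
$\nabla p=0$ and $\beta=\nabla\log V_0$. If $f\ne0$ and the flow is steady,
then $\lambda$ is constant. So $V$, $s$, and hence $p$ and $\beta$, do not
depend on time.

It remains to consider $f\ne0$, $\Phi=0$. Put $\zeta=z+m(t)$ and
$\kappa(z)=-\p_z\log V_0$. By \eqref{ns} and \eqref{free},
$$
\beta=\frac{4\nu}\zeta,\qquad p_z=-\frac{f^2\zeta}{4\lambda^5V_0}.
$$
So we must show that $m$ is constant. Differentiating $V(p,s)=\lambda^3V_0$ in
$z$ and in $t$ gives $Vp_z/c^2=\kappa+4/\zeta$ and $V\dot p/c^2=-3H$, where
$H=\dot\lambda/\lambda$. Hence $\dot p=-3H\zeta p_z/(4+\kappa\zeta)$. Equality
of the mixed derivatives of $p$ now yields
$$
\dot m=H\Bigl(5\zeta-3(\p_z+\kappa)\frac{\zeta^2}{4+\kappa\zeta}\Bigr).
$$

Suppose that $\dot m\ne0$ on an interval. Then $H\ne0$ there, and we can regard
$\dot m/H$ as a function of $m$. For each fixed $z$ the formula expresses it as
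a rational function of $m$ that vanishes at $m=-z$. This rational function is
the same for all $z$ in an interval, so it is zero. The contradiction shows
that $\dot m=0$.

\subsection{Barotropic fluids}

Here the unknowns are $u$ and $p$ only. Add a constant entropy $s$ and put
$V_s=0$. Then \eqref{LEE} is the direct sum of the barotropic system and the
equation $\dot\sigma=0$. An acoustic potential of the former, extended by
$\sigma=0$, is an acoustic potential of \eqref{LEE}. Since $N=0$, both
alternatives in (b) give $\oo=0$. The converse is \S\ref{S12}. Theorem
\ref{Thm2} is proved.

\section{Conclusion: other approaches and remaining questions}\label{S5}

The exact results \cite{Be,Bl,Ko,G2,U} give sufficient conditions for a closed
wave equation. Work on more general flows has relaxed the problem in three ways.

The first is approximation. Pierce's equation \cite{P} is derived for slowly
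varying flows. Perez Bergliaffa, Hibberd, Stone and Visser \cite{PHSV} made it
exact for barotropic flows by coupling it to a vector field, which obeys a
transport equation driven by the potential and the vorticity. Their paper is
the closest to ours. By Theorem \ref{Thm2}, no differential substitution
replaces this coupled system by a closed wave equation when $\oo\ne0$. Henke's
splitting \cite{H} concerns a different linearization, about a pathline
average, from which the term $(\delta u\cdot\nabla)u$ is absent.

The second is a nonlocal splitting by a Helmholtz projection, as in \cite{ES}
and recently in \cite{PGKC,SBVB}. Our theorems say nothing against such
splittings. They show that, outside the listed flows, an exact closed wave
equation cannot be reached by local means.

The third is to admit the convective characteristic into the equation. On a
transversely sheared flow the pressure satisfies the third order equation of
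Pridmore-Brown and Lilley, see \cite{G1}. Its symbol is divisible by
$\tau+u\cdot\xi$, and by Theorem \ref{Thm1} no other local unknown gets rid of
this factor where the shear is nonzero.

We have not classified the flows that admit third order equations of the latter
kind. For non-polytropic fluids we do not claim the converse of (a), nor the
converse of (b) beyond the cases in Theorem \ref{Thm2}. Finally, our
perturbations depend on all three space variables, and the theorems do not
apply to perturbations restricted by a symmetry.

\appendix

\section{Germs and filtered modules}\label{SA}

The following field lets us use algebra without assuming analyticity. Given an
open set, choose by Zorn's lemma a maximal family $\mathfrak U$ of its nonempty
open subsets that is closed under finite intersections. An open subset that
meets every member of $\mathfrak U$ belongs to $\mathfrak U$. Let $K$ be the
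direct limit of the rings $C^\infty(\mathcal U,\C)$ over
$\mathcal U\in\mathfrak U$.

If $\varphi$ is smooth on a member of $\mathfrak U$, then either
$\{\varphi\ne0\}$ belongs to $\mathfrak U$, or $\varphi$ vanishes on some
member. So $K$ is a field, on which the partial derivatives act. Any finite
collection of equalities and inequations in $K$ holds pointwise on a nonempty
open set.

The rings $\D$ and $\D[\p_t]$ are filtered by order, with graded rings $K[k]$
and $K[\tau,k]$. They are Noetherian domains, and so they have skew fields of
fractions. The rank of a $\D$-module is its dimension after extension of
scalars to the skew field. We use two standard facts.

\smallskip

(A1) Every finitely generated $\D[\p_t]$-module has good filtrations. A good
filtration induces good filtrations on submodules, and the radical of the
annihilator of the graded module does not depend on the good filtration
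\cite[Appendix D]{HTT}.

\smallskip

(A2) The rank of a left or right submodule of $\D^5$ equals the rank over
$K[k]$ of its module of symbols. Indeed, a submodule of rank $\rho$ contains a
free module of rank $\rho$, and it projects injectively onto some $\rho$
coordinates. So its elements of order at most $r$ form a space of dimension
$\rho r^3/6+O(r^2)$. The same count applies to the module of symbols, which has
the same dimensions.

\end{document}
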